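\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\LL}{LL}

\title{The Hausdorff gauges of harmonic measures for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the error term in the dimension formula for the harmonic measure of a random walk on a hyperbolic group. If the walk has a finite first moment, then either this measure is equivalent to a quasiconformal measure, or it is singular in its own dimension and has no exact Hausdorff gauge. We give necessary and sufficient conditions on the step law for the masses of balls to satisfy a central limit theorem and a law of the iterated logarithm. Under a finite second moment, an integral test decides absolute continuity with respect to Hausdorff measures. Neither symmetry nor Ancona's inequality is assumed.
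\end{abstract}

\maketitle

\section{Introduction}

The dimension of a measure records the rate at which the masses of small balls decay. It does not tell whether the measure is absolutely continuous with respect to the Hausdorff measure of that dimension, nor how the gauge should be corrected when it is not. For simply connected planar domains, N.\,Makarov showed that the correction for harmonic measure is governed by a law of the iterated logarithm \cite{Ma}. For Gibbs measures on conformal repellers, F.\,Przytycki, M.\,Urba\'nski and A.\,Zdunik obtained a dichotomy and an integral test \cite{PUZ}; see also \cite{BH}. This paper treats the same questions for random walks on hyperbolic groups.

Our starting point is a pair of theorems by S.\,Blach\`ere, P.\,Ha\"{\i}ssinsky and P.\,Mathieu \cite[Theorems 1.3 and 1.5]{BHM}. They concern symmetric walks whose Green metric is hyperbolic and quasi-isometric to the group. The first expresses the pointwise dimension of the harmonic measure as entropy over drift. The second assumes an exponential moment, and says that this dimension is maximal exactly when the harmonic measure is equivalent to a quasiconformal measure.

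R.\,Tanaka later proved the dimension formula under a finite first moment alone \cite{Ta2}. The case of maximal dimension was studied further, without symmetry, for laws with finite support or a superexponential moment \cite{Ta1,GMM,GT}. Those works use Ancona's inequality, which can fail for laws with an exponential moment \cite{Go}. Limit theorems along the trajectories are due to M.\,Bj\"orklund for the Green metric \cite{Bj} and to Y.\,Benoist and J.-F.\,Quint for the distance \cite{BQ}; see also \cite{MS,Ch}. For finitely supported laws the harmonic measure has a Gibbs property \cite{INO}, so that results like those of \cite{PUZ} are to be expected, although we know of no such statement in the literature. For general laws no Gibbs property is available.

We show that a finite first moment is enough to write the logarithm of the mass of a ball as a martingale, up to a linear term and a stationary error. The main tool is a measurable version of Na\"{\i}m's kernel.

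\subsection{Geometric setting}
Throughout, $\G$ is a non-elementary hyperbolic group, and $d$ is a left-invariant hyperbolic metric on $\G$ which is quasi-isometric to a word metric. We write $|g|=d(e,g)$, $(\cdot|\cdot)$ for the Gromov product at $e$, and $v$ for the logarithmic volume growth. We fix a visual metric $d_\ep\asymp e^{-\ep(\cdot|\cdot)}$ on $\partial\G$. Its Hausdorff measure $\rho$ of dimension $v/\ep$ is quasiconformal.

The law $\mu$ always has a finite first moment, and its support generates $\G$ as a semigroup. Let $h$, $\ell$ and $\nu$ be its asymptotic entropy, drift and harmonic measure, and put $s=h/\ell$. For $a\in\partial\G$ and $t\in\mathbb R$, let $B(a,t)$ be the closed ball of centre $a$ and radius $e^{-\ep t}$, and set
$$I(a,t)=-\log\nu(B(a,t)),\qquad D(a,t)=I(a,t)-st.$$
The dimension formula $\dim\nu=s/\ep$ comes from the estimate $D(a,t)=o(t)$ for $\nu$-almost every $a$. Our results describe $D$.

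\subsection{Harmonic measures with an exact gauge}
A \emph{gauge} is a positive non-decreasing function $\vp$ with $\vp(0+)=0$, and $\HH^\vp$ is the associated Hausdorff measure. We write $\nu\lll\HH^\vp$ if $\nu$ vanishes on all Borel sets of finite $\HH^\vp$-measure. We call $\vp$ \emph{exact} if neither $\nu\lll\HH^\vp$ nor $\nu\perp\HH^\vp$ holds. This is the case, for instance, if the two measures are equivalent on a set of positive and finite $\HH^\vp$-measure.

\begin{theorem}\label{main1}
The following are equivalent.
\begin{itemize}
\item[(i)] $h=\ell v$.
\item[(ii)] $\nu$ is equivalent to $\rho$.
\item[(iii)] $\nu$ is equivalent to $\rho$, and $d\nu/d\rho$ is bounded above.
\item[(iv)] $\nu$ is not singular with respect to the Hausdorff measure of dimension $\dim\nu$.
\item[(v)] $\nu$ has an exact gauge.
\item[(vi)] The laws under $\nu$ of $D(\cdot,t)$, $t\ge0$, are tight.
\end{itemize}
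\end{theorem}

No regularity is required of the gauge in (v). Under the assumptions of \cite[Theorem 1.5]{BHM} the density in (iii) is also bounded below; we do not claim this in general.

\subsection{The error term in the dimension formula}
For $g$ in the support of $\mu$, put $\mathcal C(g,t)=\{g'\in\G:(g|g')\ge t\}$ and
$$u(g)=-\log\mu(g)-s|g|,\qquad u^*(g)=\sup_{0\le t\le|g|}\big|\log\mu(\mathcal C(g,t))+st\big|.$$
Since $\sum_g e^{-(v+1)|g|}<\infty$, the function $-\log\mu(g)$ is at most $(v+1)|g|$ plus a function with an exponential tail under $\mu$. Hence $u$ is $\mu$-integrable, and $u,u^*\in L^2(\mu)$ if $\mu$ has a finite second moment. Let $U_n$ be the sum of $n$ independent copies of $u-\int u\,d\mu$. We write $\LL t=\log\log\max\{t,e^e\}$.

\begin{theorem}\label{main2}
There is $\sigma\in[0,\infty]$ with the following properties. It vanishes if and only if $h=\ell v$, and it is finite if and only if
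$$\sum_g\mu(g)\Big(\log\mu(g)+\frac h\ell\,|g|\Big)^2<\infty.$$
\begin{itemize}
\item[(i)] If $\sigma<\infty$, then $D(\cdot,t)/\sqrt t$ converges in law under $\nu$ to $\mathcal N(0,\sigma^2)$.
\item[(ii)] If $\sigma=\infty$, then $D(\cdot,t)/\sqrt t$ is not tight as $t\to\infty$. Whenever $a_n>0$ and $U_n/a_n$ converges in law, $D(\cdot,t)/a_{\lfloor t/\ell\rfloor}$ converges to the same law.
\item[(iii)] If $\sigma<\infty$ and $\sum_g\mu(g)\,u^*(g)^2/\LL u^*(g)<\infty$, then, for both signs,
$$\limsup_{t\to\infty}\frac{\pm D(a,t)}{\sqrt{2t\LL t}}=\sigma\qquad\nu\text{-a.e.}$$
If either condition fails, then $\limsup|D(a,t)|/\sqrt{t\LL t}=\infty$ $\nu$-a.e.
\end{itemize}
\end{theorem}

\subsection{The integral test}
Assume that $\mu$ has a finite second moment and that $h<\ell v$, so that $0<\sigma<\infty$. For large $t$, define $\sigma(t)>0$ by
$$\sigma(t)^2=\sigma^2-\frac1\ell\sum_g\mu(g)\big(u(g)^2-t\big)_+ .$$
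This function is continuous and non-decreasing, and it tends to $\sigma$. A truncated variance plays the same role in W.\,Feller's test for independent variables \cite{Fe}.

\begin{theorem}\label{main3}
Assume that $\mu$ has a finite second moment and that $h<\ell v$. Let $q$ be positive and non-decreasing, and put
$$\KK(q)=\int^\infty q(t)\,e^{-q(t)^2/2}\,\frac{dt}t .$$
For both signs and $\nu$-almost every $a$,
$$\limsup_{t\to\infty}\big(\pm D(a,t)-\sigma(t)\sqrt t\,q(t)\big)=
\begin{cases}-\infty&\text{if }\KK(q)<\infty,\\ +\infty&\text{if }\KK(q)=\infty.\end{cases}$$
Consequently, if $\vp$ is a gauge with $\vp(e^{-\ep t})=\exp(-st+\sigma(t)\sqrt t\,q(t))$ for large $t$, then $\nu\lll\HH^\vp$ when $\KK(q)<\infty$, and $\nu\perp\HH^\vp$ when $\KK(q)=\infty$.
\end{theorem}

The next statement applies this to Makarov's gauges
$$\vp_c(r)=r^{s/\ep}\exp\Big(c\sqrt{\log(1/r)\log\log\log(1/r)}\Big).$$
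It also shows that the truncation cannot be omitted, and that the order of the moment cannot be lowered.

\begin{corollary}\label{cmain3}
\begin{itemize}
\item[(i)] Under the assumptions of Theorem \ref{main3}, let $c_*=\sigma\sqrt{2/\ep}$. Then $\nu\perp\HH^{\vp_c}$ for $c<c_*$, and $\nu\lll\HH^{\vp_c}$ for $c>c_*$.
\item[(ii)] If moreover $\sum_g\mu(g)|g|^2\LL|g|<\infty$, then Theorem \ref{main3} holds with $\sigma$ in place of $\sigma(t)$, and $\nu\perp\HH^{\vp_{c_*}}$.
\item[(iii)] Every $\G$ carries a symmetric law as in (i) with $\nu\lll\HH^{\vp_{c_*}}$. It also carries a symmetric law with $\sigma=\infty$ and finite moments of all orders less than $2$.
\end{itemize}
\end{corollary}

For finitely supported walks on cocompact Fuchsian groups, T.\,B\'enard \cite{Be}, and P.\,Kosenko and G.\,Tiozzo \cite{KT}, recently proved that $\nu$ is singular with respect to the Lebesgue measure. By Theorem \ref{main1}, the integral test therefore applies to all of these walks.

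\subsection{Outline of the paper}
Section 2 collects facts about the boundary. In Section 3 we prove a deviation inequality and construct the Na\"{\i}m kernel. Section 4 contains the martingale approximation. Theorem \ref{main2} is proved in Section 5, except for the characterisation of $\sigma=0$, which is obtained with Theorem \ref{main1} in Section 6. Section 7 deals with Theorem \ref{main3} and its corollary.

\subsection{Notation}
The letters $C$ and $c$ denote positive constants depending only on $(\G,d,d_\ep,\mu)$, whose values may change. The same holds for the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, except in almost sure asymptotics as $n$ or $t$ tends to infinity. We write $O_\PP(1)$ for a tight family of random variables, and $o_\PP(1)$ for one which tends to $0$ in probability.

\section{Measures on the boundary of a hyperbolic group}

\subsection{Quasiconformal measures}\label{ss:qc}
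We use the following facts from \cite[Section 2, Theorems A.1 and B.1]{BHM} and \cite{Co}.

A bounded number of points of $\G\cup\partial\G$ can be approximated by a tree, with a bounded additive error on distances and Gromov products. Along geodesics of a word metric, $d$ is additive up to a bounded error. Hence Gromov products for $d$ are bounded by an affine function of those for a word metric. The ball $B(a,t)$ lies between the two sets $\{b:(a|b)\ge t\pm C\}$. For $t\ge0$,
$$\#\{g:|g|\le t\}\asymp e^{vt},\qquad\rho(B(a,t))\asymp e^{-vt}.$$

Put $\beta(g,a)=|g|-2(g|a)$. Suppose that a non-zero finite measure $\rho'$ without atoms satisfies $d(g\rho')/d\rho'\asymp e^{-s'\beta(g,\cdot)}$ uniformly in $g$. Then $\rho'(B(a,t))\asymp e^{-s't}$ by the lemma of the shadow. Therefore $s'=v$ and $\rho'\asymp\rho$.

\subsection{Densities}
The harmonic measure has no atoms, is quasi-invariant, and has full support; moreover $h,\ell>0$ (see \cite{Ka2}). The next two lemmata are classical.

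\begin{lemma}\label{maximal}
Let $\lambda$ be a non-zero finite measure on $\partial\G$. There is a function $E\ge0$ with $\nu(E>z)\le e^{-z}$ for all $z\ge0$ such that, for all $a$ and $t$,
$$\lambda\big(B(a,t+\ep^{-1}\log5)\big)\le e^{E(a)}\lambda(\partial\G)\,\nu(B(a,t)).$$
\end{lemma}

\begin{proof}
Take the least $E\ge0$ satisfying the displayed inequality. By the $5r$-covering lemma, $\{E>z\}$ is covered by balls $5B_i$, where the $B_i$ are disjoint and $\nu(5B_i)\le e^{-z}\lambda(B_i)/\lambda(\partial\G)$.
\end{proof}

The \emph{upper density} of $\nu$ at $a$ for a gauge $\vp$ is $\limsup_{t\to\infty}\nu(B(a,t))/\vp(e^{-\ep t})$.

\begin{lemma}\label{density}
\begin{itemize}
\item[(i)] If the upper density is infinite $\nu$-a.e., then $\nu\perp\HH^\vp$. If it vanishes $\nu$-a.e., then $\nu\lll\HH^\vp$.
\item[(ii)] Unless $\HH^\vp=0$, there is a doubling gauge $\vp^*$ with $\HH^{\vp^*}\asymp\HH^\vp$.
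\end{itemize}
\end{lemma}

\begin{proof}
Since $\rho$ is Ahlfors regular, a set of diameter $r$ is covered by $O((r/r')^{v/\ep})$ sets of diameter at most $r'$, for any $r'\le r$.

(i) For any $A>0$, the set where the density is infinite is covered by balls $5B_i$, where the $B_i$ are disjoint, have arbitrarily small radii $r_i$, and satisfy $\vp(r_i)\le\nu(B_i)/A$. Covering each $5B_i$ by $O(1)$ sets of diameter at most $r_i$ shows that this set has $\HH^\vp$-measure $O(1/A)$.

If the density vanishes, then, for any $A$, the sets $E_k$ of those $a$ with $\nu(B(a,t))\le\vp(e^{-\ep t})/A$ for all $t\ge k$ increase to a set of full measure. For any Borel set $E$ we have $\nu(E\cap E_k)\le\HH^\vp(E)/A$.

(ii) The function $\vp^*(r)=\inf_{0<r'\le r}(r/r')^{v/\ep}\vp(r')$ is non-decreasing and doubling, and $\HH^{\vp^*}\le\HH^\vp\lesssim\HH^{\vp^*}$.
\end{proof}

\section{Bilateral random walks and the Na\"{\i}m kernel}

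Let $(X_k)_{k\in\mathbb Z}$ be the coordinates of $(\Omega,\PP)=(\G,\mu)^{\mathbb Z}$, and let $\theta$ be the shift. Put $\FF_n=\sigma(X_k,k\le n)$ and $\FF^+=\sigma(X_k,k\ge1)$. Define $Z_0=e$ and $Z_n=Z_{n-1}X_n$ for all $n\in\mathbb Z$. The limits $\xi$ and $\eta$ of $Z_n$ at $+\infty$ and $-\infty$ are independent. Their laws are $\nu$ and the harmonic measure $\check\nu$ of the reflected walk. As these have no atoms,
\begin{equation}\label{atoms}
\lim_{r\to\infty}\ \sup_{x\in\G}\ (\nu+\check\nu)\{a:(x|a)\ge r\}=0.
\end{equation}

We fix $p\in\{1,2\}$ such that $\mu$ has a finite moment of order $p$; the value $p=2$ is needed only in Section 7. The letter $W$ denotes a variable in $L^{2p}$, with $W\ge1$, which may be increased from line to line. For $\xi$, $\eta$, $W$ and the variables $R$, $T$ introduced below, a subscript $n$ means composition with $\theta^n$. Thus $\xi_n=Z_n^{-1}\xi$, and $W_n=o(n^{1/(2p)})$ almost surely. We often use that $\log^+$ of a positive integrable variable has moments of all orders. Finally, we set $\kappa=2v+1$.

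\subsection{A deviation inequality}
The doubling of the exponent in the next statement was discovered by I.\,Choi \cite{Ch}. In our setting it has a short direct proof.

\begin{proposition}\label{deviation}
The variable $R=\sup_{n,n'\ge0}(Z_{-n'}|Z_n)$ belongs to $L^{2p}$.
\end{proposition}

\begin{proof}
By \S\ref{ss:qc} we may work in a Cayley graph. The support of some convolution power of $\mu$ contains $e$ and a basis of a free group of rank two. By Kesten's criterion, that power has norm less than $1$ on $\ell^2(\G)$. Hence $\sup_g\mu^n(g)\lesssim e^{-cn}$.

Choose a geodesic $[e,g]$ for each $g$, and let $S_k=Z_{k-1}[e,X_k]$. Every point of $[e,Z_n]$ lies within $C\log(k+1)$ of $S_k$ for some $k\ge1$. Indeed, thinness of triangles puts it within $C(i+1)$ of a geodesic from $Z_{2^i-1}$ to $Z_{\min\{2^{i+1}-1,n\}}$ for some $i$, and we then bisect this time interval $i$ times. The same holds in negative time.

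The points of $[e,Z_n]$ at distance at most $(Z_{-n'}|Z_n)$ from $e$ are at bounded distance from $[e,Z_{-n'}]$. So each of them is within $L_{jk}=C\log(j+k)$ of both $S_{1-j}$ and $S_k$, for some $j,k\ge1$. With $E_{jk}=\{d(S_{1-j},S_k)\le2L_{jk}\}$, counting vertices gives
\begin{equation}\label{Rsum}
R\le\sum_{j,k\ge1}\one_{E_{jk}}\big(\min\{|X_{1-j}|,|X_k|\}+2L_{jk}+1\big).
\end{equation}

Condition on $X_{1-j}$ and $X_k$. This fixes the geodesics $A=Z_{1-j}^{-1}S_{1-j}$ and $A'=[e,X_k]$, both issued from $e$, while $g=Z_{1-j}^{-1}Z_{k-1}$ has law $\mu^{j+k-2}$. On $E_{jk}$, the segment $[e,g]$ lies in the $L'$-neighbourhood of $A\cup gA'$, where $L'=2L_{jk}+C$. By connectedness, one of its points is within $L'$ of both $A$ and $gA'$. Hence $g=xwy^{-1}$ with $x\in A$, $y\in A'$, $|x|,|y|\le|g|+L'+1$ and $|w|\le2L'+2$. For $r\ge1$, there are $O(r^2(j+k)^C)$ such elements with $|g|\le r$. By Markov's inequality,
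$$\PP[E_{jk}\mid X_{1-j},X_k]\lesssim\frac{j+k}r+r^2(j+k)^Ce^{-c(j+k)}.$$
For $r=e^{c(j+k)/3}$ this is exponentially small in $j+k$. Since
$$\EE\min\{|X_{1-j}|,|X_k|\}^{2p}\le(\EE|X_1|^p)^2,$$
the series (\ref{Rsum}) converges in $L^{2p}$.
\end{proof}

After adding a constant to $R$, we have $(\eta|\xi)\le R$, $(\eta|Z_n)\le R$ and $(e|\xi)_{Z_n}\le R_n$ for all $n\ge0$.

\subsection{The Radon--Nikodym cocycle}
Put $K_g=d(g\nu)/d\nu$, $\check K_g=d(g\check\nu)/d\check\nu$ and $J_n=\log K_{Z_n}(\xi)$. By the chain rule, $J_n=\sum_{0\le k<n}J_1\circ\theta^k$. The next lemma quantifies V.\,Kaimanovich's ray criterion \cite{Ka2}.

\begin{lemma}\label{RN}
We have $J_1+\log\mu(X_1)\in L^{2p}$ and $\EE J_1=h$.
\end{lemma}

\begin{proof}
The conditional law of $Z_n$ given $\xi$ is $\pi_n(g)=\mu^n(g)K_g(\xi)$. The set of $g$ with $k\le|g|\le k+1$ and $(e|\xi)_g\le r$ has diameter at most $2r+C$. So the weights $w(g)=(1+|g|)^{-2}e^{-\kappa(e|\xi)_g}$ have a bounded sum, and $\EE[w(Z_n)/\pi_n(Z_n)]\le C$. Now
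$$0\le-\log\mu^n(Z_n)-J_n\le2\log(1+|Z_n|)+\kappa R_n+\log^+\frac{w(Z_n)}{\pi_n(Z_n)}.$$
The case $n=1$ gives the first claim. The right-hand side has expectation $O(\log(n+1))$, which gives the second.
\end{proof}

\subsection{The Na\"{\i}m kernel}
Under Ancona's inequality, Na\"{\i}m's kernel extends to pairs of distinct boundary points and yields an invariant measure \cite{Ka1}. Here we obtain it directly from G.\,Hunt's measure on bilateral paths \cite{Hu}. The first moment provides the local finiteness.

\begin{proposition}\label{naim}
There is a measurable function $\Theta\ge c>0$ on $\partial\G\times\partial\G$ such that the measure $\Lambda=\Theta\cdot\check\nu\otimes\nu$ is $\G$-invariant and
$$\EE\big[\Theta(\eta,\xi)e^{-\kappa(\eta|\xi)}\big]<\infty.$$
\end{proposition}

\begin{proof}
Let $\mathbb Q$ be the sum over $g\in\G$ of the laws of the paths $(gZ_n)_{n\in\mathbb Z}$. It is invariant under $\G$ and under the time shift. Let $A$ be the set of paths $(w_n)$ for which $0$ is the first time at which $|w_n|$ is minimal. By transience, $A$ is a fundamental domain for the shift. Define $\Lambda$ as the image of $\mathbb Q|_A$ under the map sending a path to its endpoints $(a,b)$.

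Any other fundamental domain, such as $gA$, gives the same image. Hence $\Lambda$ is $\G$-invariant. It is absolutely continuous with respect to $\check\nu\otimes\nu$, since every $g\check\nu\otimes g\nu$ is.

The set $A$ contains the paths with $w_0=e$ and $w_n\ne e$ for all $n<0$. Decomposing the backward walk at its last visit to $e$ gives
$$\check\nu=G\cdot\PP[\eta\in\cdot\,,\ Z_n\ne e\text{ for all }n<0],\qquad G=\sum_{n\ge0}\mu^n(e).$$
Therefore $\Lambda\ge G^{-1}\check\nu\otimes\nu$.

Along a path, $(w_n|b)-(w_n|a)$ goes from $-\infty$ to $+\infty$, with increments bounded by $2d(w_n,w_{n+1})+C$. So almost every orbit of the shift meets the set
$$\big\{|(w_0|b)-(w_0|a)|\le2d(w_0,w_1)+C\big\}.$$
For $w_n=x^{-1}Z_n$ we have $(a|b)=(\eta|\xi)_x$ and $(w_0|b)-(w_0|a)=(x|\eta)-(x|\xi)+O(1)$. Thus
$$\Lambda\{(a|b)\le r\}\le\EE\,\#\big\{x:(\eta|\xi)_x\le r,\ |(x|\eta)-(x|\xi)|\le2|X_1|+C\big\}.$$
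In a tree, $(\eta|\xi)_x$ is the distance from $x$ to the line $(\eta,\xi)$, and $(x|\eta)-(x|\xi)$ is a coordinate for the projection of $x$ on that line. The set being counted is therefore a union of $O(1+|X_1|)$ sets of diameter at most $2r+C$. It follows that $\Lambda\{(a|b)\le r\}\lesssim e^{2vr}$, and we let $\Theta$ be the density of $\Lambda$.
\end{proof}

By Propositions \ref{deviation} and \ref{naim}, $T=\log\Theta(\eta,\xi)$ belongs to $L^{2p}$. The invariance of $\Lambda$ means that
$$\Theta(a,b)=\Theta(g^{-1}a,g^{-1}b)\,\check K_g(a)\,K_g(b)\quad\text{a.e.}$$
Put $\check J_n=-\log\check K_{Z_n}(\eta)$, which is $\FF_n$-measurable, and $\lambda_a=\Theta(a,\cdot)\nu$. Then, almost surely, for all $n\ge0$ and all Borel sets $E$,
\begin{equation}\label{equiv}
J_n=\check J_n+T-T_n,\qquad\lambda_\eta(E)=e^{-\check J_n}\lambda_{\eta_n}(Z_n^{-1}E).
\end{equation}

\section{Harmonic measure of balls}

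From now on we write $I(t)=I(\xi,t)$, $I_n(t)=I(\xi_n,t)$ and $D(t)=D(\xi,t)$.

\subsection{Balls versus the cocycle}
The second identity in (\ref{equiv}) has no distortion: the factor $e^{-\check J_n}$ is the same at all points of $E$. It replaces the Gibbs property.

\begin{proposition}\label{balls}
Almost surely, for all $n\ge0$ and with $V=W+W_n$,
\begin{align}
|I(t)-J_n|&\le C\big|t-|Z_n|\big|+V&&(t\in\mathbb R),\label{b1}\\
I_n(t-V)-V\le I(|Z_n|+t)-J_n&\le I_n(t+V)+V&&(t\ge0).\label{b2}
\end{align}
\end{proposition}

\begin{proof}
Lemma \ref{maximal} applied to $\rho$ gives
\begin{equation}\label{b0}
0\le I(t)\le vt+W\qquad(t\ge0).
\end{equation}
Put $\hat I(t)=-\log\lambda_\eta(B(\xi,t))$ and $\hat I_n=\hat I\circ\theta^n$. The total mass $A$ of the measure $e^{-\kappa(\eta|\cdot)}\lambda_\eta$ is integrable. Given $\eta$, the point $\xi$ has law $\nu$, so Lemma \ref{maximal} applies to this measure too. If $t\ge t_0:=R+C$, then $(\eta|\cdot)\le R+C$ on $B(\xi,t)$. Together with $\Theta\ge c$, this yields
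\begin{equation}\label{b3}
I(t-C)-W\le\hat I(t)\le I(t)+C\qquad(t\ge t_0).
\end{equation}

We first prove the lower bound in (\ref{b1}). Let $t\ge t_0$ and $b\in B(\xi,t)$, and approximate $\{e,Z_n,\eta,\xi,b\}$ by a tree. Up to bounded errors, the line $(\eta,b)$ contains the point of $[e,\xi)$ at distance $t$ from $e$, and $Z_n$ is at distance $r=(e|\xi)_{Z_n}\le R_n$ from $[e,\xi)$. Hence
$$(\eta_n|Z_n^{-1}b)=(\eta|b)_{Z_n}\le\big|t-|Z_n|\big|+2R_n+C.$$
By (\ref{equiv}),
$$\lambda_\eta(B(\xi,t))\le e^{-\check J_n}\exp\big(\kappa(|t-|Z_n||+2R_n+C)\big)\,A\circ\theta^n,$$
and the lower bound follows from (\ref{b3}). For $t<t_0$, we use the bound at $t_0$ together with $I(t)\ge0\ge I(t_0)-vt_0-W$.

We turn to (\ref{b2}). In the tree, for $t>0$, the condition $(\xi|b)\ge|Z_n|+t$ is equivalent to $(\xi|b)_{Z_n}\ge t+2r$. So, for $t\ge C$,
$$B(\xi_n,t+2R_n+C)\subset Z_n^{-1}B(\xi,|Z_n|+t)\subset B(\xi_n,t-C),$$
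and (\ref{equiv}) gives
$$\hat I_n(t-C)\le\hat I(|Z_n|+t)-\check J_n\le\hat I_n(t+2R_n+C).$$
With (\ref{b3}), this proves (\ref{b2}) for $t\ge t_1:=R+R_n+C$. For $0\le t<t_1$, the upper bound follows by monotonicity after increasing $W$. The lower bound follows from that in (\ref{b1}), because $I_n(t-V)=0$ once $V\ge t_1+C$.

Finally, with $x=|t-|Z_n||$ we have $I(t)\le I(|Z_n|+x)$. So (\ref{b2}) and (\ref{b0}) give the upper bound in (\ref{b1}).
\end{proof}

\subsection{The martingale}
We use M.\,Gordin's method \cite{Gor}. The function $\log\Theta$ centres the Radon--Nikodym cocycle, as the Gromov product centres the Busemann cocycle in \cite{BQ}.

\begin{proposition}\label{mart}
There is an integrable $\FF_1$-measurable variable $m$, with $\EE[m|\FF_0]=0$ and $m-u(X_1)\in L^{2p}$, such that $M_n=\sum_{0\le k<n}m\circ\theta^k$ satisfies
\begin{align}
\big|J_n-s|Z_n|-M_n\big|&\le W+W_n,\label{m1}\\
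|D(t)-M_n|&\le C\big|t-|Z_n|\big|+W+W_n\label{m2}
\end{align}
for all $n\ge0$ and all $t$. If $p=2$, then also $|Z_n|=n\ell+o(n^{2/3})$ almost surely.
\end{proposition}

\begin{proof}
Write $S_nf=\sum_{0\le k<n}f\circ\theta^k$. We first replace the distance by an exact cocycle. The averages
$$\frac1N\sum_{k=1}^N\big(d(Z_{-k},Z_1)-d(Z_{-k},e)\big)$$
are $\FF_1$-measurable and dominated by $|X_1|$. Let $\bar\beta$ be a weak limit point in $L^1$. For fixed $n$, the image under $S_n$ of the $N$th average differs from $\frac1N\sum_{k\le N}(|Z_n|-2(Z_{-k}|Z_n))$ by a term which tends to $0$ in $L^1$. Therefore
\begin{equation}\label{bus}
S_n\bar\beta=\beta(Z_n,\eta)+O(1)=|Z_n|+O(1+R),\qquad\EE\bar\beta=\ell.
\end{equation}

The variable $f=\check J_1-s\bar\beta$ is $\FF_1$-measurable, and it is centred by Lemma \ref{RN}. By (\ref{equiv}) and (\ref{bus}), $S_nf=J_n-s|Z_n|+O(W+W_n)$. Since $J_n-s|Z_n|$ is independent of $\FF_0$, the sequence $\psi_n=\EE[S_nf|\FF_0]$ is bounded in $L^{2p}$. Moreover $\psi_{n+1}=\EE[f+\psi_n\circ\theta|\FF_0]$. A weak limit point $\psi\in L^{2p}$ of its Ces\`aro means thus satisfies $\psi=\EE[f+\psi\circ\theta|\FF_0]$. We set
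\begin{equation}\label{gordin}
m=f+\psi\circ\theta-\psi.
\end{equation}
Then $\EE[m|\FF_0]=0$ and (\ref{m1}) holds. Inequality (\ref{m2}) follows from (\ref{b1}), and $m-u(X_1)\in L^{2p}$ by Lemma \ref{RN}.

If $p=2$, the same construction applied to $\bar\beta-\ell$ writes $|Z_n|-n\ell$ as a martingale with stationary square-integrable increments, up to $O(W+W_n)$. This gives the last claim.
\end{proof}

We define
$$\sigma^2=\EE[m^2]/\ell\in[0,\infty].$$
As $m-u(X_1)\in L^2$, this number is finite if and only if $u\in L^2(\mu)$.

\subsection{Exit times from balls}
For $t\ge0$, let $\tau(t)=\min\{n\ge1:|Z_n|>t\}$. Almost surely, $\tau(t)\sim t/\ell$.

\begin{lemma}\label{renewal}
If a family $(V_i)$ of random variables is tight, then so is $(V_i\circ\theta^{\tau(t)})_{i,t}$. In particular,
\begin{equation}\label{m3}
|Z_{\tau(t)}|=t+O_\PP(1),\qquad D(t)=M_{\tau(t)}+O_\PP(1).
\end{equation}
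\end{lemma}

\begin{proof}
Summing over the values of $\tau(t)$ and shifting time, we get $\PP[\theta^{\tau(t)}\in A]\le\EE[\one_AN_t]$ for any event $A$, where
$$N_t=\#\{n\ge1:t-|X_0|<|Z_{-1}^{-1}Z_{-n}|\le t\}.$$
It suffices to show that $(N_t)$ is uniformly integrable.

We have $|xZ_{-n}|=|x|+|Z_{-n}|-2(x^{-1}|Z_{-n})$ and $Z_{-n}\to\eta$. So, by (\ref{atoms}), there is $n_0$ such that, for every $x$, with probability at least $1/2$, $|xZ_{-n}|>|x|+1$ for all $n\ge n_0$. By the strong Markov property, the time spent by the reflected walk in an annulus of width $1$ has an exponential tail, uniformly in the annulus. The walk $(Z_{-1}^{-1}Z_{-n})_{n\ge1}$ is independent of $X_0$. Hence $\EE[N_t^2|X_0]^{1/2}\lesssim1+|X_0|$, which implies uniform integrability because $\EE|X_0|<\infty$.

Taking $|X_0|$ and $W$ for the $V_i$, we obtain (\ref{m3}) from (\ref{m2}).
\end{proof}

\section{Limit theorems for the harmonic measure}

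We prove (i), (ii) and (iii) of Theorem \ref{main2}. We realise $U_n$ as $\sum_{k=1}^n(u(X_k)-\int u\,d\mu)$. Then $M_n-U_n$ is a martingale with stationary, ergodic and square-integrable increments. Any such martingale satisfies the functional central limit theorem \cite{Bi} and the Hartman--Wintner law of the iterated logarithm \cite{Sto}.

\subsection{Convergence in law}\label{ss:law}
If $\sigma<\infty$, the functional central limit theorem applies to $(M_n)$. Since $\tau(t)\sim t/\ell$, statement (i) follows from (\ref{m3}).

Assume that $\sigma=\infty$. By (\ref{m3}) and Doob's inequality, $D(t)=U_{\tau(t)}+O_\PP(\sqrt t)$ as $t\to\infty$. Let $\chi$ be the characteristic function of $U_1$. For large $n$, choose $A_n$ such that
$$\sup_{|x|\le1}|1-\chi(x/A_n)|=1/n.$$
By Fatou's lemma, $(1-\operatorname{Re}\chi(x))/x^2\to\infty$ as $x\to0$. Hence $A_n/\sqrt n\to\infty$.

If $k_n=o(n)$, then $\chi(x/A_n)^{k_n}\to1$ on $[-1,1]$, so $U_{k_n}=o_\PP(A_n)$. By Ottaviani's inequality, $\max_{k\le k_n}|U_k|=o_\PP(A_n)$ as well. Consequently
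$$D(t)=U_n+o_\PP(A_n),\qquad n=\lfloor t/\ell\rfloor.$$
On the other hand, there are $x_n\in[-1,1]$ with $\chi(x_n/A_n)^n=(1-z_n/n)^n$ and $|z_n|=1$. These numbers stay away from $1$, so no subsequence of $U_n/A_n$ tends to $0$ in probability. It follows that $D(t)/\sqrt t$ is not tight, and that $A_n=O(a_n)$ whenever $U_n/a_n$ is tight. This proves (ii).

We record that neither $(M_n)$ nor $(D(t))_{t\ge0}$ is tight when $0<\sigma\le\infty$.

\subsection{The law of the iterated logarithm}
An almost sure statement must also take into account the radii which the walk jumps over.

\begin{lemma}\label{jump}
Almost surely,
$$\sup_{0\le t\le|X_{n+1}|}\big|D(|Z_n|+t)-M_n\big|=u^*(X_{n+1})+o(\sqrt n).$$
\end{lemma}

\begin{proof}
Say that two non-decreasing functions $F_1,F_2$ on $[0,L]$ are \emph{$V$-close} if they differ by at most $V$ at $0$ and at $L$, and if
$$F_1(t)\le F_2(t+V)+V,\qquad F_2(t)\le F_1(t+V)+V\qquad(0\le t\le L-V).$$
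In that case, the two numbers $\sup_t|F_i(t)-st|$ differ by $O(V)$.

Let $L=|X_1|$ and $F(t)=-\log\mu(\mathcal C(X_1,t))$. We claim that $I$ and $F$ are $W$-close on $[0,L]$.

By (\ref{atoms}), $g'\nu\{b:(g'|b)\ge|g'|-C\}\ge1/2$ for every $g'$. Since $\nu=\sum\mu(g')g'\nu$, this gives
\begin{equation}\label{cone}
\nu\{b:(g|b)\ge t-C\}\ge\tfrac12\mu(\mathcal C(g,t)).
\end{equation}
As $(X_1|\xi)\ge L-R_1-C$, we obtain
\begin{equation}\label{c1}
I(t-R_1-C)\le F(t)+\log2\qquad(0\le t\le L).
\end{equation}

For the other direction, fix $b\in\partial\G$ and an integer $k\ge0$. By hyperbolicity, the set $\{g:(g|b)\ge k+C\}$ is contained in $\mathcal C(g,k)$ for each of its elements $g$. So the sum of $\mu(g)/\mu(\mathcal C(g,k))$ over this set is at most $1$. Integrating in $b$, we find
$$\EE\sum_{0\le k\le L}(1+k)^{-2}e^{F(k)}\,\nu\{b:(X_1|b)\ge k+C\}<\infty.$$
For a larger constant $C'$ and $k\le L-R_1-C'$, the set in braces contains $B(\xi,k+C')$. For such $k$ we therefore have $F(k)\le I(k+C')+W$.

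At the left endpoint, $F(0)=0\le I(0)\le W$. At the right endpoint, $F(L)\le-\log\mu(X_1)\le I(L)+W$ by Lemma \ref{RN} and (\ref{b1}), while $F(L)\ge I(L)-W$ by (\ref{c1}) and (\ref{b1}). The claim is proved.

Next, the functions $I(|Z_n|+\cdot)-J_n$ and $I_n$ are $O(W+W_n+W_{n+1})$-close on $[0,|X_{n+1}|]$. This follows from (\ref{b2}) and, at the endpoints, from (\ref{b1}), because $|Z_n|+|X_{n+1}|=|Z_{n+1}|+O(R_n)$. We conclude with the claim composed with $\theta^n$, the estimate (\ref{m1}), and $W_n=o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (iii)]
If $\sigma=\infty$, then $D(|Z_n|)=U_n+O(\sqrt{n\LL n})$ by (\ref{m2}). Since $U_1$ has infinite variance, $\limsup|U_n|/\sqrt{n\LL n}=\infty$ by V.\,Strassen's converse to the law of the iterated logarithm \cite{Str}.

If $\sigma<\infty$, then $\limsup\pm M_n/\sqrt{2n\LL n}=\sigma\sqrt\ell$. The intervals $[|Z_n|,|Z_n|+|X_{n+1}|]$ cover $[0,\infty)$, and $t\sim n\ell$ on the $n$th one. By the Borel--Cantelli lemmata, $u^*(X_n)/\sqrt{n\LL n}$ tends to $0$ if $(u^*)^2/\LL u^*$ is $\mu$-integrable, and is unbounded otherwise. Lemma \ref{jump} gives the result in both cases.
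\end{proof}

\section{Harmonic measures with an exact gauge}

Theorem \ref{main1} will follow from Propositions \ref{zero}, \ref{oscill} and \ref{nogauge}.

\subsection{Vanishing variance}

\begin{proposition}\label{zero}
If $\sigma=0$, then $s=v$, the measures $\nu$ and $\rho$ are equivalent, and $\nu\lesssim\rho$.
\end{proposition}

We need a lemma on coboundaries.

\begin{lemma}\label{cob}
Let $\mathcal G\supset\FF^+$ be a $\sigma$-field and let $V\in L^1$. If each $V-V\circ\theta^n$, $n\ge1$, is within a fixed constant $C$ of a $\mathcal G$-measurable variable, then $|V-\EE[V|\mathcal G]|\le2C$.
\end{lemma}

\begin{proof}
Let $\Pi=\mathrm{Id}-\EE[\cdot|\mathcal G]$. Then $|\Pi V-\Pi(V\circ\theta^n)|\le2C$. Approximating $V$ by functions of finitely many coordinates shows that $\Pi(V\circ\theta^n)\to0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Since $m=0$, equations (\ref{bus}) and (\ref{gordin}) give
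$$\psi-\psi\circ\theta^n=-\log\check K_{Z_n}(\eta)-s\beta(Z_n,\eta)+O(1).$$
Apply Lemma \ref{cob} with $\mathcal G$ generated by $\eta$ and $\FF^+$. As $\psi$ is $\FF_0$-measurable, we get $\psi=\Psi^-(\eta)+O(1)$ for some function $\Psi^-$. Every $g\in\G$ is a possible value of some $Z_n$. Hence the $\sigma$-finite measure $\rho^-=e^{-\Psi^-}\check\nu$ satisfies $d(g\rho^-)/d\rho^-\asymp e^{-s\beta(g,\cdot)}$, uniformly in $g$.

Let $V=T+\Psi^-(\eta)-2s(\eta|\xi)$. We have
$$2(\eta_n|\xi_n)-2(\eta|\xi)=\beta(Z_n,\eta)+\beta(Z_n,\xi)+O(1),$$
so (\ref{equiv}) yields
$$V-V\circ\theta^n=\log K_{Z_n}(\xi)+s\beta(Z_n,\xi)+O(1).$$
Apply Lemma \ref{cob} with $\mathcal G=\FF^+$. As $V$ is a function of $(\eta,\xi)$, we get $V=\Psi^+(\xi)+O(1)$. The measure $\rho^+=e^{\Psi^+}\nu$ thus satisfies $d(g\rho^+)/d\rho^+\asymp e^{-s\beta(g,\cdot)}$, and
$$\Lambda\asymp e^{2s(a|b)}\,\rho^-\otimes\rho^+.$$

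If $B$ and $B'$ are disjoint closed balls, then $\Lambda(B\times B')$ is finite by Proposition \ref{naim}, while $\rho^-(B)$ and $\rho^+(B')$ are positive. So $\rho^-$ and $\rho^+$ are finite on small balls, hence finite. By \S\ref{ss:qc}, $s=v$ and $\rho^\pm\asymp\rho$. In particular $\nu$ is equivalent to $\rho$.

Finally, $\check\nu\otimes\nu\lesssim\Lambda\asymp e^{2v(a|b)}\rho\otimes\rho$. Integrating over $a\in B$ shows that $d\nu/d\rho$ is bounded on $B'$, and finitely many such balls $B'$ cover $\partial\G$.
\end{proof}

\subsection{Positive variance}

\begin{proposition}\label{oscill}
If $\sigma>0$, then $\limsup D(t)=+\infty$ and $\liminf D(t)=-\infty$ almost surely.
\end{proposition}

\begin{proof}
Choose an event $A$ of positive probability on which $W$ is bounded. Let $L$ be the upper limit of $M_n$ along the times $n$ at which $\theta^n\omega\in A$. By G.\,Atkinson's theorem \cite{At}, a centred integrable cocycle over an ergodic transformation is recurrent. Thus, for almost every $\omega\in A$, infinitely many of these times satisfy $|M_n|\le1$, and $L\ge-1$ on $A$.

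Since $L=m+L\circ\theta$, ergodicity shows that $L$ is either almost surely $+\infty$ or almost surely finite. In the second case $M_n=L-L\circ\theta^n$ would be tight, contrary to \S\ref{ss:law}. So $L=+\infty$. The same applies to $-M_n$, and we conclude by (\ref{m2}) with $t=|Z_n|$.
\end{proof}

\begin{proposition}\label{nogauge}
If $\sigma>0$ and $\vp$ is a doubling gauge, then the upper density of $\nu$ is either zero almost everywhere or infinite almost everywhere.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\vp$. Put $\Phi(t)=-\log\vp(e^{-\ep t})$ and
$$L(a,x)=\limsup_{t\to\infty}\big(\Phi(t+x)-I(a,t)\big),$$
so that $L(a,0)$ is the logarithm of the upper density. By the doubling property, $L(a,x+y)=L(a,x)+O(1+|y|)$. Hence (\ref{b2}) gives
$$L(\xi,0)=L(\xi_n,|Z_n|)-J_n+O(W+W_n).$$
In particular the events $\{L(\xi,0)=\pm\infty\}$ are $\theta$-invariant. It remains to exclude that $L(\xi,0)$ is almost surely finite.

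Suppose that it is, and write $\tau=\tau(t)$. By (\ref{m1}) and Lemma \ref{renewal},
$$M_\tau+st-L(\xi_\tau,t)=O_\PP(1).$$
The strong Markov property makes $M_\tau$ and $\xi_\tau$ independent. By symmetrisation, $M_\tau=c(t)+O_\PP(1)$, where $c(t)$ is a median of $M_\tau$. By (\ref{m3}), $D(t)=c(t)+O_\PP(1)$ as well.

Now let $N=\tau+\tau\circ\theta^\tau$. Applying Lemma \ref{renewal} twice, we find $W_N=O_\PP(1)$ and
$$|Z_N|=|Z_\tau|+|Z_\tau|\circ\theta^\tau+O(R_\tau)=2t+O_\PP(1).$$
Then (\ref{m2}) and the same lemma give
$$D(2t)=M_\tau+M_\tau\circ\theta^\tau+O_\PP(1)=2c(t)+O_\PP(1).$$
So $|c(2t)-2c(t)|\le C$ for all $t\ge0$, whence $|c(t)-2^{-k}c(2^kt)|\le C$ for all $k$. The ergodic theorem gives $c(t)=o(t)$, so $c$ is bounded. Thus $(D(t))$ is tight, contrary to \S\ref{ss:law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and end of the proof of Theorem \ref{main2}]
If $\sigma=0$, then Proposition \ref{zero} gives (i), (ii) and (iii), hence also (iv) and (v). Statement (vi) follows from (\ref{m3}).

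Suppose that $\sigma>0$. By (\ref{b0}), $D(t)\le(v-s)t+W$. So Proposition \ref{oscill} forces $s<v$, and (i) fails. The same proposition and Lemma \ref{density} (i) show that (iv) fails. Proposition \ref{nogauge} and Lemma \ref{density} show that (v) fails, and hence so do (ii) and (iii). Finally, (vi) fails by \S\ref{ss:law}. Each of the six statements is therefore equivalent to $\sigma=0$.
\end{proof}

\section{The integral test}

In this section $p=2$ and $0<\sigma<\infty$. The test is sensitive to errors of order $\sqrt{t/\LL t}$. With only a second moment, single steps may exceed this size infinitely often. We show that this does not happen at the scales where $D$ is large.

\begin{proposition}\label{coupling}
There are $\alpha>0$ and a standard Brownian motion $\BB$, defined on an extension of $\Omega$, such that, almost surely,
$$D(t)=\BB(t\sigma(t)^2)+O\big(\sqrt t\,(\log t)^{-\alpha/3}\big)$$
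as $t\to\infty$ within the set where $\max\{|D(t)|,|\BB(t\sigma(t)^2)|\}\ge\sigma\sqrt{t\LL t}$.
\end{proposition}

The constant $\alpha\in(0,1/2)$ will be chosen in Lemma \ref{rare}. Put $c_k=\sqrt k\,(\log(k+2))^{-\alpha}$, which is increasing, and
\begin{gather*}
m_k=m\circ\theta^{k-1},\qquad u_k=u(X_k),\qquad\bar u_k=u_k\one_{\{|u_k|>c_k\}},\\
y_k=m_k-\bar u_k+\EE\bar u_k,\qquad Y_n=\sum_{k=1}^ny_k,\qquad\Sigma_n=\sum_{k=1}^n\big(\EE m^2-\EE\bar u_k^2\big).
\end{gather*}
Then $(Y_n)$ is a martingale, and $m_k-u_k$ is bounded in $L^4$. Angle brackets denote predictable quadratic variations for $(\FF_n)$.

We also use that, almost surely, for every fixed $A$,
\begin{equation}\label{incr}
\sup\big\{|\BB(x)-\BB(y)|:x,y\le An,\ |x-y|\le An(\log n)^{-\alpha}\big\}=O\big(\sqrt n\,(\log n)^{-\alpha/3}\big).
\end{equation}
This follows from the reflection principle and the Borel--Cantelli lemma along $n=2^j$.

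\subsection{Approximation of the truncated martingale}

\begin{lemma}\label{embed}
On an extension of $\Omega$ there is a Brownian motion $\BB$ such that, almost surely, $Y_n=\BB(\Sigma_n)+O(\sqrt n\,(\log n)^{-\alpha/3})$.
\end{lemma}

\begin{proof}
We first estimate $\langle M\rangle_n$. By (\ref{m1}), $M_L$ is at bounded distance in $L^2$ from a variable independent of $\FF_0$. Since $\|M_L\|_2\lesssim\sqrt L$ and $\EE[\langle M\rangle_L|\FF_0]=\EE[M_L^2|\FF_0]$, we get
$$\big\|\EE[\langle M\rangle_L|\FF_0]-L\,\EE m^2\big\|_1\lesssim\sqrt L.$$
Moreover $\EE[m^2|\FF_0]\le2\EE u_1^2+2\EE[(m-u_1)^2|\FF_0]$ is square integrable. So the variables $(\langle M\rangle_L-\EE[\langle M\rangle_L|\FF_0])\circ\theta^{iL}$, $0\le i<L$, are orthogonal and have norm $O(L)$ in $L^2$. Adding $L$ blocks of length $L$ gives
$$\big\|\langle M\rangle_{L^2}-L^2\,\EE m^2\big\|_1\lesssim L^{3/2}.$$
By the Borel--Cantelli lemma, this difference is almost surely $O(L^{7/4})$ along $L=i^8$. By monotonicity, $\langle M\rangle_n=n\EE m^2+O(n^{15/16})$.

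Next,
$$\EE[y_k^2|\FF_{k-1}]=\EE[m_k^2|\FF_{k-1}]-\EE\bar u_k^2-2\EE[(m_k-u_k)\bar u_k|\FF_{k-1}]-(\EE\bar u_k)^2.$$
By H\"older's inequality, the last two terms have $L^1$-norm $O(\PP[|u_1|>c_k]^{1/4})=O(k^{-1/5})$. By Kronecker's lemma, their sum up to $n$ is almost surely $o(n^{9/10})$. Hence $\langle Y\rangle_n=\Sigma_n+O(n^{15/16})$.

The Skorokhod embedding for martingales \cite[Appendix I]{HH} gives $Y_n=\BB(t_1+\dots+t_n)$ on an extension of $\Omega$. Here $t_k\ge0$, $\EE t_k^2\lesssim\EE y_k^4$, and the variables $t_k-\EE[y_k^2|y_1,\dots,y_{k-1}]$ are martingale differences. Comparing both conditional variances of $y_k$ with $y_k^2$, we write $t_1+\dots+t_n-\langle Y\rangle_n$ as a sum of three martingales. Their $k$th increments have second moments
$$O(\EE y_k^4)=O\big(1+\EE[u_1^4;|u_1|\le c_k]\big).$$
Since
$$\sum_k\frac{(\log(k+2))^{2\alpha}}{k^2}\,\EE[u_1^4;|u_1|\le c_k]=\EE\Big[u_1^4\sum_{k:\,c_k\ge|u_1|}\frac1{kc_k^2}\Big]\lesssim\EE u_1^2,$$
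each of the three is almost surely $o(n(\log n)^{-\alpha})$. So $t_1+\dots+t_n=\Sigma_n+o(n(\log n)^{-\alpha})$, and (\ref{incr}) concludes the proof.
\end{proof}

\subsection{Large steps and large fluctuations}
Let $N_j=\lceil2^{j+2}/\ell\rceil$. Call the scale $j$ \emph{active} if
$$\max_{n\le N_j}\max\{|M_n|,|Y_n|\}\ge\frac\sigma2\sqrt{2^j\log j}.$$
The variables $Q_k=|X_k|+|u_k|$ are independent, identically distributed and square integrable. Put
$$\zeta_j=\sum_{k\le N_j}\big(Q_k\one_{\{Q_k>c_k\}}+\EE[Q_k;Q_k>c_k]\big).$$

\begin{lemma}\label{rare}
If $\alpha$ is small enough, then, almost surely, $\zeta_j\le2^{j/2}j^{-\alpha}$ for all large active $j$.
\end{lemma}

\begin{proof}
Square-integrable martingale differences $(x_i)$ satisfy
\begin{equation}\label{BT}
\PP\Big[\max_{n\le N}\Big|\sum_{i\le n}x_i\Big|\ge a,\ \sum_{i\le N}\big(x_i^2+\EE[x_i^2|\FF_{i-1}]\big)\le b\Big]\le2e^{-a^2/(2b)}.
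\end{equation}
This inequality of B.\,Bercu and A.\,Touati \cite{BT} follows from $e^{x-x^2/2}\le1+x+x^2/2$ and the maximal inequality for positive supermartingales.

Both $|m_i|$ and $|y_i|$ are at most $|m_i|+|u_i|+\EE|u_1|$. Let $G_j$ be the event that, for both sequences, the second sum in (\ref{BT}) with $N=N_j$ is at most $K2^j$. By the ergodic theorem, we can choose $K$ independently of $\alpha$ so that $G_j$ almost surely holds for all large $j$.

Condition on one increment $X_k$, with $k\le N_j$. If the $k$th term is replaced by $0$, both sequences remain martingale differences, and the other terms keep their conditional variances. On $G_j$ the removed term is at most $\sqrt{K2^j}$ in absolute value. So (\ref{BT}), with $a=(\sigma/3)\sqrt{2^j\log j}$, gives
$$\PP[j\text{ is active},\ G_j\mid X_k]\lesssim j^{-\gamma},\qquad\gamma=\sigma^2/(18K).$$
Choose $\alpha\le\gamma/2$. Then
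\begin{align*}
\sum_j2^{-j/2}j^\alpha\,\EE[\zeta_j;\ j\text{ is active},\ G_j]
&\lesssim\sum_j2^{-j/2}j^{-\alpha}\sum_{k\le N_j}\EE[Q_1;Q_1>c_k]\\
&\lesssim\EE\Big[Q_1\sum_{k:\,c_k<Q_1}\frac{c_k}k\Big]\lesssim\EE Q_1^2<\infty.
\end{align*}
Hence $2^{-j/2}j^\alpha\zeta_j$ almost surely tends to $0$ along the active scales.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coupling}]
Let $t\in[2^j,2^{j+1})$ be large, and put $n=\tau(t)$. Since $|X_n|=o(\sqrt n)$, Proposition \ref{mart} gives $n=t/\ell+o(t^{2/3})\le N_j$ and
$$D(t)=M_n+O(|X_n|)+o(t^{1/4})=M_n+o(\sqrt t).$$
The sequence $\Sigma_k\sim k\ell\sigma^2$ has bounded increments, so $\Sigma_{n'}=t\sigma(t)^2+O(1)$ for some $n'\le N_j$. By Lemma \ref{embed} and (\ref{incr}), $\BB(t\sigma(t)^2)=Y_{n'}+o(\sqrt t)$. Therefore $j$ is active whenever $t$ lies in the set described in the proposition.

For such $t$, Lemma \ref{rare} shows that $|M_n-Y_n|\le\zeta_j$ and $|X_n|\le c_n+\zeta_j$ are both $O(\sqrt t\,(\log t)^{-\alpha})$. For $k\le n$ we have $c_k^2\le t$, so
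$$0\le\bar u_k^2-(u_k^2-t)_+\le\sqrt t\,|\bar u_k|.$$
Taking expectations and summing gives $|\Sigma_n-n\ell\sigma(t)^2|\le\sqrt t\,\zeta_j$. Thus $\Sigma_n=t\sigma(t)^2+O(t(\log t)^{-\alpha})$, and we conclude by Lemma \ref{embed} and (\ref{incr}).
\end{proof}

\subsection{Upper and lower functions}

\begin{proof}[Proof of Theorem \ref{main3}]
Kolmogorov's test \cite{IM} states that the inequality $\BB(x)>\sqrt x\,q(x)$ holds for arbitrarily large $x$ with probability $0$ if $\KK(q)<\infty$, and with probability $1$ otherwise. The function $t\sigma(t)^2$ is continuous, increasing and equivalent to $\sigma^2t$. So the same criterion applies to the inequality $\BB(t\sigma(t)^2)>\sigma(t)\sqrt t\,q(t)$.

We use two elementary remarks. If $q\to\infty$, then replacing $q$ by $q\pm A/q$, with $A$ constant, preserves eventual monotonicity and does not affect the convergence of $\KK(q)$. If $\KK(q)<\infty$, then $q\to\infty$ and, by monotonicity, $q(t)e^{-q(t)^2/2}\log t$ is bounded. In that case $q(t)^2\ge2\LL t$ for large $t$.

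Suppose that $\KK(q)<\infty$. Replacing $q$ by $\min\{q,2\sqrt{\LL t}\}$ preserves convergence and strengthens the conclusion. If $|D(t)|<\sigma\sqrt{t\LL t}$ and $t$ is large, then $D(t)-\sigma(t)\sqrt t\,q(t)\le-\sqrt t$. For the other large $t$, Proposition \ref{coupling} and the test for $q-1/q$ give
$$D(t)-\sigma(t)\sqrt t\,q(t)\le-\frac{\sigma(t)\sqrt t}{2\sqrt{\LL t}}+O\big(\sqrt t\,(\log t)^{-\alpha/3}\big).$$
So the upper limit is $-\infty$.

Suppose that $\KK(q)=\infty$. We may replace $q$ by $\max\{q,\sqrt{(3/2)\LL t}\}$: either this changes nothing for large $t$, or the new integral diverges by the second remark. There are then arbitrarily large $t$ with
$$\BB(t\sigma(t)^2)>\sigma(t)\sqrt t\,\big(q(t)+1/q(t)\big).$$
At these times Proposition \ref{coupling} applies, and $q(t)\le2\sqrt{\LL t}$ by the law of the iterated logarithm for $\BB$. So $D(t)-\sigma(t)\sqrt t\,q(t)$ tends to $+\infty$ along them.

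The same arguments apply to $-D$ and $-\BB$. Finally, $-D(a,t)-\sigma(t)\sqrt t\,q(t)$ is the logarithm of $\nu(B(a,t))/\vp(e^{-\ep t})$, so the statement on $\HH^\vp$ follows from Lemma \ref{density}.
\end{proof}

\subsection{Makarov's gauges and examples}

\begin{proof}[Proof of Corollary \ref{cmain3}]
We have $\log\vp_c(e^{-\ep t})=-st+c\sqrt{\ep t\LL(\ep t)}$ for large $t$. So (i) follows from Theorem \ref{main2} (iii) and Lemma \ref{density}.

Under the assumption of (ii), $u^2\LL|u|$ is $\mu$-integrable. Hence $0\le\sigma-\sigma(t)=O(1/\LL t)$. The convergent case of the test remains true with $\sigma$, because $\sigma\ge\sigma(t)$. In the divergent case we may assume, as above, that $q\to\infty$, and we apply Theorem \ref{main3} to $q+A/q$. Along the times which it provides, $q\le2\sqrt{\LL t}$ by Theorem \ref{main2} (iii), so $\sigma(t)(q+A/q)\ge\sigma q$ if $A$ is large. This proves the test with $\sigma$. For $q(t)=\sqrt{2\LL(\ep t)}$ the integral diverges, whence $\nu\perp\HH^{\vp_{c_*}}$.

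For (iii), let $\mu_0$ be a symmetric law supported on a finite generating set, and let $g$ have infinite order. Consider
$$\mu=\frac12\mu_0+\frac14\sum_{n\ge2}p_n(\delta_{g^n}+\delta_{g^{-n}}),$$
where $\sum p_n=1$ and $-\log p_n=O(\log n)$. Since $s>0$, we have $|u(g^{\pm n})|\asymp n$ for large $n$. If $p_n\asymp n^{-3}$, then all moments of order less than $2$ are finite, and $\sigma=\infty$.

Now take $p_n\asymp n^{-3}(\log n)^{-1}(\LL n)^{-3/2}$. The second moment is finite. By (\ref{cone}), some ball of radius $O(e^{-\ep|g^n|})$ has harmonic measure at least $p_n/8$. So $\nu\lesssim\rho$ fails, and $h<\ell v$ by Theorem \ref{main1}. Moreover $\sigma^2-\sigma(t)^2\asymp(\LL t)^{-1/2}$. Hence, for some $c>0$ and all large $t$,
$$\sigma\sqrt{2\LL(\ep t)}\ge\sigma(t)\,q(t),\qquad\text{where }q(t)^2=2\LL t+c\sqrt{\LL t}.$$
Since $\KK(q)<\infty$, Theorem \ref{main3} shows that the upper density for $\vp_{c_*}$ vanishes almost everywhere. Thus $\nu\lll\HH^{\vp_{c_*}}$.
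\end{proof}

\end{document}
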